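\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\title{The real spectrum of the partial theta function\\ and sharp bounds for its zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{tm}{Theorem}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rems}[tm]{Remarks}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{nota}[tm]{Notation}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\maketitle

\begin{abstract}
The spectrum of the partial theta function
$\theta(q,x):=\sum_{j\ge0}q^{j(j+1)/2}x^j$ is the set of $q$, $|q|<1$, for which
$\theta(q,.)$ has a multiple zero. We prove that for real $q$ all non-real zeros
are simple. The real spectrum therefore consists exactly of the two known
sequences $\tilde q_k\to1$ and $\bar q_k\to-1$. The corresponding double zeros
form three strictly monotone sequences. We give an expansion of $\bar q_k$ which
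begins with $-1+\pi/(4k)$ and corrects a constant in the literature. We also show
that the non-real zeros lie inside Katsnelson's contour for $q>0$, as conjectured
by Kostov, and inside its analogue for $q<0$. Finally, for every complex $q$, all
multiple zeros have modulus less than $e^{\pi}$. This bound is optimal; the
previous one was $8^{11}$.
\end{abstract}

\section{Introduction}

The {\em partial theta function} is the sum of the series
$\theta(q,x):=\sum_{j=0}^{\infty}q^{j(j+1)/2}x^j$, where $|q|<1$ and
$x\in\mathbb C$. Summing over all integers $j$ would give a Jacobi theta function,
whence the name. One meets $\theta$ in Ramanujan's work on $q$-series (see
\cite{AnBe}), in combinatorics and statistical physics (see \cite{So}) and in the
Hardy--Petrovitch--Hutchinson problem about polynomials with real roots (see
\cite{KoSh}). The last problem led to the following notion.

\begin{defi}
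{\rm The {\em spectrum} of $\theta$ is the set of $q$, $|q|<1$, such that some zero
of $\theta(q,.)$, real or not, is multiple.}
\end{defi}

Recent work on the non-real part of the spectrum can be found in \cite{GaKo} and
\cite{Sh}. With $\arg x\in(-\pi,\pi]$, set
$$K_+:=\{x:|x|<e^{|\arg x|}\},\qquad K_-:=\{x:-x^2\in K_+\}.$$
The boundary of $K_+$ is called {\em Katsnelson's contour}. We collect in one
statement the earlier results which we use or improve.

\begin{tm}\label{known}
(1) {\rm(\cite{KoSh,Ko1,Ko3})} The values $q\in(0,1)$ for which $\theta(q,.)$ has a
multiple real zero form a sequence $\tilde q_1<\tilde q_2<\cdots$ with limit $1$.
For $q=\tilde q_k$ this zero $y_k$ is unique, double and negative. One has
$y_k\to-e^{\pi}$.

(2) {\rm(\cite{Ko2,Ko8})} The values $q\in(-1,0)$ with the same property form a
sequence $\bar q_1>\bar q_2>\cdots$ with limit $-1$. For $q=\bar q_k$ the multiple
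real zero $\bar y_k$ is unique, double and of sign $(-1)^k$. One has
$|\bar y_k|\to e^{\pi/2}$. For $q\in[\bar q_1,\tilde q_1]$ all zeros are real.

(3) {\rm(\cite{Ko5,Ko7,Ko9})} One has $-13.29<\bar y_k<23.65$. The non-real zeros
satisfy $|x|<49.8$ for $q\in(0,1)$ and $|x|<61.64$ for $q\in(-1,0)$.

(4) {\rm(\cite{Ko4})} For complex $q$, every multiple zero satisfies
$|x|\le8^{11}$. There are no multiple zeros for $|q|\le1/5$.

(5) {\rm(\cite{Ka}, see also \cite[Remark~1]{Ko8})} As $q\to1^-$, one has
$\theta\to1/(1-x)$ locally uniformly in $K_+$. As $q\to-1^+$, one has
$\theta\to(1-x)/(1+x^2)$ locally uniformly in $K_-$.
\end{tm}

Parts (1) and (2) concern real zeros only, so they do not determine the real
spectrum. In \cite[Remarks~7]{Ko2} Kostov asks whether a conjugate pair of zeros
can be multiple and whether the double zeros are monotone in $k$. In
\cite[Remarks~5]{Ko9} he suggests, on numerical grounds, that for $q\in(0,1)$ the
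conjugate pairs stay in $K_+$, enter the right half-plane and tend to $1$. We
settle all these questions. The five theorems below are proved in
Sections~\ref{secsimple}--\ref{seccomplex}, in this order.

\begin{tm}\label{simple}
For $q\in(-1,1)$, every non-real zero of $\theta(q,.)$ is simple. Hence the real
spectrum consists exactly of the numbers $\tilde q_k$ and $\bar q_k$. For each of
them $\theta$ has one double zero, and all its other zeros in $\mathbb C$ are
simple.
\end{tm}

\begin{tm}\label{monotone}
For every $k\ge1$ one has $|y_k|<|y_{k+1}|<e^{\pi}$ and
$|\bar y_k|<|\bar y_{k+2}|<e^{\pi/2}$.
\end{tm}

\begin{tm}\label{asymp}
Set $C_k:=16\cosh^2(\pi/2)/(\cosh(\pi/2)-(-1)^k)$. Then
\begin{align*}
|\bar q_k|&=1-\frac{\pi}{4k}
+\frac{\log(C_kk)+\pi^2/4+\pi-(-1)^k\pi/2}{8k^2}
+O\Big(\frac{\log^2k}{k^3}\Big),\\
\log|\bar y_k|&=\frac{\pi}{2}-\frac{\log(C_kk)}{4k}
+O\Big(\frac{\log^2k}{k^2}\Big).
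\end{align*}
\end{tm}

\begin{tm}\label{contour}
(1) The non-real zeros of $\theta(q,.)$ belong to $K_+$ if $q\in(0,1)$ and to
$K_-$ if $q\in(-1,0)$. In particular, their moduli are less than $e^{\pi}$ and
$e^{\pi/2}$ respectively.

(2) Every point of $\partial K_{\pm}$ is a limit of non-real zeros as $q\to\pm1$.

(3) When the real parameter $q$ moves away from $0$, a zero lying in the upper
half-plane remains there and depends analytically on $q$. It tends to $1$ as
$q\to1^-$ and to $i$ as $q\to-1^+$. For $q>0$ its argument is strictly decreasing.
\end{tm}

\begin{tm}\label{complex}
For every $q\in\mathbb C$, $|q|<1$, every multiple zero of $\theta(q,.)$ satisfies
$|x|<e^{\pi}$. No smaller constant has this property.
\end{tm}

\begin{rems}
{\rm (1) Theorem~6 of \cite{Ko2} has $\pi/(8k)$ in place of our $\pi/(4k)$, and
that constant is incorrect. The proof there compares $|\bar q_k|$ with
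$\tilde q_k^{1/4}$, but $\tilde q_k^{1/4}$ corresponds to the two values
$\bar q_{2k-1}$ and $\bar q_{2k}$. For instance, $\tilde q_4^{1/4}=0.915\ldots$
lies between the tabulated numbers $|\bar q_7|=0.913\ldots$ and
$|\bar q_8|=0.919\ldots$.

(2) The inequality $\bar q_{k+1}<\bar q_k$ was proved for large $k$ in \cite{Ko2}
and, with computer assistance, for all $k$ in \cite{Ko8}. We recover it in
Proposition~\ref{order}. Our proofs require no machine computation.

(3) Writing $\theta$ as a Jacobi theta function minus a remainder is the method of
\cite{Ko4,Ko7,Ko8,Ko9}. Our main additional tool is the partial fraction expansion
of Proposition~\ref{fractions}. The way we deduce reality of zeros from positivity
of residues is classical, see \cite{Le}.

(4) We do not know whether every multiple zero is double when $q$ is not real.}
\end{rems}

\section{Basic facts about $\theta$}

Throughout, $q\ne0$. We often omit the argument $q$, and a prime on a function of
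$x$ denotes $\partial/\partial x$. Comparing coefficients gives
\begin{equation}\label{FE}
\theta(x)=1+qx\theta(qx),\qquad 2q\,\partial\theta/\partial q=2x\theta'+x^2\theta''.
\end{equation}
Set $\Theta(x):=\sum_{j\in\mathbb Z}q^{j(j+1)/2}x^j$. Then
$\Theta(x/q)=\Theta(1/x)=x\Theta(x)$, and by the Jacobi triple product
\begin{equation}\label{triple}
\Theta(x)=\theta(x)+x^{-1}\theta(1/x)
=(1+1/x)\prod_{n\ge1}(1-q^n)(1+q^nx)(1+q^n/x).
\end{equation}
So the zeros of $\Theta$ are the points $-q^n$, $n\in\mathbb Z$, and they are
simple. The next lemma is the main result of \cite{Ko6}. We include a short proof.

\begin{lm}\label{disk}
For real $q$, the function $\theta$ has no zeros in $|x|\le1$. In particular, it
is positive on $[-1,1]$.
\end{lm}

\begin{proof}
If $|x|=1$ and $\theta(x)=0$, then $\theta(1/x)=\overline{\theta(x)}=0$. Hence
$\Theta(x)=0$ and $x=-1$. But with $v:=|q|$, the number $\theta(-1)$ equals
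$1-v+v^3-\cdots$ or $(1+v)-(v^3+v^6)+\cdots$, and both sums are positive. The
number of zeros in the disk is therefore independent of $q\in(-1,1)$, and it is
$0$ for $q=0$.
\end{proof}

\begin{nota}
{\rm We set}
\begin{align}
R(x)&:=\frac{x\Theta(x)}{\theta(1/x)}=1+\frac{x\theta(x)}{\theta(1/x)},\label{R}\\
W(x)&:=\theta(x)\theta(1/x)+x\theta'(x)\theta(1/x)+x^{-1}\theta(x)\theta'(1/x).
\notag
\end{align}
\end{nota}

Clearly $W(1/x)=W(x)$. Differentiating (\ref{triple}) and (\ref{R}), one finds
\begin{equation}\label{W}
W=x^2(\theta'\Theta-\theta\Theta'),\qquad R'(x)=W(x)/\theta(1/x)^2.
\end{equation}
For real $q$, Lemma~\ref{disk} shows that $R$ is holomorphic for $|x|\ge1$. The
zeros of $\theta$ are exactly the zeros of $R-1$ in $|x|>1$, with the same
multiplicities.

\section{Proof of Theorem~\ref{simple}}\label{secsimple}

\begin{prop}\label{fractions}
For $0<|q|<1$ and $s:=x+1/x$, one has
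\begin{equation}\label{N}
\frac{W(x)}{(1+x)\Theta(x)}=N(s):=\frac{\theta(-1)}{s+2}
+\sum_{n\ge1}\frac{(1+q^n)\,\theta(-q^n)}{s+q^n+q^{-n}}.
\end{equation}
\end{prop}

\begin{proof}
The left-hand side is invariant under $x\mapsto1/x$, so it is a meromorphic
function of $s\in\mathbb C$. By (\ref{W}) it equals
\begin{equation}\label{N2}
\frac{x^2}{1+x}\Big(\theta'(x)-\theta(x)\frac{\Theta'(x)}{\Theta(x)}\Big).
\end{equation}
Its only possible poles in $0<|x|\le1$ are the points $\zeta=-q^n$, $n\ge0$. For
$n\ge1$ the residue with respect to $x$ is $-\zeta^2\theta(\zeta)/(1+\zeta)$.
Multiplying by $ds/dx=1-\zeta^{-2}$ gives the residue $(1-\zeta)\theta(\zeta)$
with respect to $s$. At $x=-1$ the leading term of (\ref{N2}) is
$-\theta(-1)/(1+x)^2$, and $s+2=(1+x)^2/x$. Thus the two sides of (\ref{N}) differ
by an entire function of $s$.

Consider the circles $|x|=|q|^{l+1/2}$, $l\to\infty$. The relation
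$\Theta(x/q)=x\Theta(x)$ gives $x\Theta'/\Theta=O(l)$ on them, so (\ref{N2}) tends
to $0$ uniformly. On the same circles
$$\frac1{s+q^n+q^{-n}}=\frac{q^nx}{(x+q^n)(1+q^nx)}=O\big(\min(|x|,|q|^n)\big)$$
uniformly in $n$ and $l$, so $N(s)$ tends to $0$ as well. The images of the circles
are ellipses whose interiors exhaust the $s$-plane. By the maximum principle the
entire function vanishes.
\end{proof}

Let $q$ be real, of either sign. By Lemma~\ref{disk} all numerators in (\ref{N})
are positive. Hence $\Im N(s)$ and $\Im s$ have opposite signs for non-real $s$,
and $dN/ds<0$ on the real line away from the poles. This gives the following
property.

\medskip
\noindent$(*)$ {\em The zeros of $N$ are real and simple, and there is exactly one
of them between any two consecutive poles.}
\medskip

Let $x$ be a multiple zero of $\theta$. Then $|x|>1$, $W(x)=0$ by (\ref{W}), and
$\Theta(x)=x^{-1}\theta(1/x)\ne0$. So $N(x+1/x)=0$, and $x+1/x$ is real. As
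$|x|\ne1$, the number $x$ is real. The remaining assertions of the theorem now
follow from parts (1) and (2) of Theorem~\ref{known}. \qed

\section{Proof of Theorem~\ref{monotone}}\label{secmono}

\subsection{The function $R$ on the real line}

\begin{nota}\label{cases}
{\rm For real $q$ we write $|q|=e^{-t}$ and distinguish three cases:
$$\begin{array}{c|cccccc}
\text{case}&q&x&\omega&d&k&m\\ \hline
\text{I}&e^{-t}&-e^u&\pi&1&\text{any}&2k-1\\
\text{II}&-e^{-t}&-e^u&\pi/2&2&\text{odd}&2k\\
\text{III}&-e^{-t}&e^u&\pi/2&2&\text{even}&2k-1
\end{array}$$
The sign of $q$ and the integer $k\ge1$ determine the case. Within a case, $m$
increases in steps of $2d$. We denote by $J_k$ the interval of the $x$-axis given
by $mt<u<(m+d)t$. We also set
$$h(t,u):=\theta(q,1/x),\quad \lambda:=e^{-4\omega^2/t},\quad
u_0:=\log(5/2),\quad t_0:=(\log4)/d^2.$$}
\end{nota}

\begin{lm}\label{intervals}
Every multiple zero of $\theta$ lies in some $J_k$. On $J_k$ the function $R$ is
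positive and has a single critical point $c_k(q)$, which is a non-degenerate
maximum.
\end{lm}

\begin{proof}
For real $|x|\ge1$, the function $R$ changes sign exactly at the points $-q^{-n}$,
$n\ge0$. By (\ref{triple}) it is negative just to the left of $-1$, and $R(1)=2$.
Hence it is positive precisely on the intervals $J_k$ and on one more interval,
which is $[1,\infty)$ for $q>0$ and $[1,-1/q)$ for $q<0$. The map $x\mapsto s$
sends $J_k$ onto an interval between consecutive poles of $N$. So the claim about
$c_k$ follows from (\ref{W}), (\ref{N}) and $(*)$.

For $q>0$, $\theta$ has no positive zeros. For $q<0$, property $(*)$ shows that
$R'$ has at most one zero in $(1,-1/q)$, counted with multiplicity. As $R(1)=2$
and $R(-1/q)=0$, the function $R-1$ has one zero there, and it is simple.
\end{proof}

Set $M_k(q):=R(c_k(q))$. Both $c_k$ and $M_k$ are smooth functions of $q$. In
$J_k$ the function $\theta$ has two simple zeros if $M_k>1$, a double zero if
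$M_k=1$, and no zeros if $M_k<1$.

\begin{lm}\label{poisson}
Set $\psi:=\omega(u/t-m)$. For $\Re u>0$ one has $R=PS/h$, where
$$P:=\sqrt{\frac{8\omega}{t}}\exp\frac{(u+t/2)^2-\omega^2}{2t},\qquad
S:=\sin\psi+\sum_{n\ge1}\pm\lambda^{n(n+1)/2}\sin((2n+1)\psi),$$
and the signs depend only on $n$ and $d$.
\end{lm}

\begin{proof}
It suffices to treat real $u$. Put $\nu:=j+1/2$ and $p:=u/t-m$. Inspection of
$j$ modulo $4$ shows that in all three cases the sign of $q^{j(j+1)/2}x^{j+1}$
equals $\sqrt d\sin(\omega(\nu-m))$. Completing the square and shifting $\nu$ by
$m$, we get
$$x\Theta(x)=\sqrt d\,e^{(u+t/2)^2/(2t)}
\sum_{\nu\in\mathbb Z+1/2}\sin(\omega\nu)\,e^{-t(\nu-p)^2/2}.$$
With $\omega_l:=\omega+2\pi l$, Poisson's summation formula reads
\begin{equation}\label{PS}
\sum_{\nu\in\mathbb Z+1/2}e^{i\omega\nu-t(\nu-p)^2/2}
=\sqrt{2\pi/t}\,\sum_{l\in\mathbb Z}(-1)^le^{-\omega_l^2/(2t)+i\omega_lp}.
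\end{equation}
Take imaginary parts. Each number $(2n+1)\omega$ occurs among the $|\omega_l|$ once
if $d=2$, and twice, with equal contributions, if $d=1$. Since
$(2/\sqrt d)\sqrt{2\pi/t}=\sqrt{8\omega/t}$, the lemma follows.
\end{proof}

Below, the subscripts $t$, $u$, $\psi$ denote partial derivatives, and
$\ell:=\log h$.

\begin{lm}\label{hbounds}
For $t>0$ and $u\ge u_0$ one has $1/2\le h\le5/3$, and $h\ge1$ in case II.
Moreover,
$$|t\ell_t|,\ |t\ell_u|\le1/2,\qquad |t^2\ell_{uu}|,\ |t^2\ell_{ut}|\le1.$$
At points where $h\ge1$ these four bounds can be halved.
\end{lm}

\begin{proof}
Put $v:=e^{-t}$, $y:=e^{-u}\le2/5$ and $w_j:=v^{j(j+1)/2}y^j$. Then
$h=1+\sum_{j\ge1}\pm w_j$ and $\sum_{j\ge1}y^j\le2/3$, so $h\le5/3$. As
$w_{j+1}\le\frac25w_j$, every tail of the series has the sign of its first term.
This gives $h\ge1-w_1\ge3/5$ in case I, $h\ge1$ in case II, and
$h\ge1-w_2-(w_1-w_3)$ in case III. The function $w_1-w_3=vy-v^6y^3$ increases in
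$v$ and in $y$, so in case III one has $h\ge1-0.16-0.336>1/2$.

Next use $j\le j(j+1)/2$ and the inequalities $ze^{-z}\le1/e$ and
$z^2e^{-z}\le4/e^2$ for $z\ge0$. They give
$$|th_t|,\ |th_u|\le\frac2{3e}<\frac14,\qquad
|t^2h_{uu}|,\ |t^2h_{ut}|\le\frac8{3e^2}<\frac38,$$
which implies the bounds for $\ell$.
\end{proof}

By Lemma~\ref{poisson}, at the point $c_k$ one has $0<\psi<\pi$, $S>0$ and
\begin{equation}\label{crit}
S_\psi=-\kappa S,\qquad\text{where}\quad
\kappa(t,u):=(u+t/2-t\ell_u)/\omega.
\end{equation}
Lemma~\ref{hbounds} shows that $\kappa>0$ for $u\ge u_0$.

\subsection{Where do the zeros of $\theta$ coalesce?}

\begin{lm}\label{barrier}
If $|c_k(q)|=5/2$, then $M_k(q)<1$.
\end{lm}

\begin{proof}
Here $u=u_0$ and $t<u_0/m$, so $\lambda<e^{-21}$. Since
$|\cos((2n+1)\psi)|\le(2n+1)|\cos\psi|$, the derivative $S_\psi$ has the sign of
$\cos\psi$. Thus (\ref{crit}) gives $\psi>\pi/2$, that is, $t<u_0/(m+d/2)$. The
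function $P(t,u_0)$ increases for $0<t<\omega^2-u_0^2$. Evaluating it at the upper
bound for $t$, we obtain:
$$\begin{array}{llll}
\text{case I:}&t<0.62,&P<0.01,&h\ge1/2;\\
\text{case II:}&t<0.31,&P<0.77,&h\ge1;\\
\text{case III:}&t<0.23,&P<0.36,&h\ge1/2.
\end{array}$$
As $S<1.01$, in each case $PS/h<1$.
\end{proof}

The way the two equations (\ref{FE}) are used in the next proof comes from
\cite{Ko2}.

\begin{prop}\label{order}
Fix the sign of $q$. For each $k$ there is a unique $q_k$ of this sign with
$M_k(q_k)=1$, and $M_k(q)>1$ exactly when $|q|<|q_k|$. Moreover,
$$|c_k(q_k)|>5/2\qquad\text{and}\qquad e^{-t_0}<|q_1|<|q_2|<\cdots.$$
Consequently $(q_k,c_k(q_k))$ equals $(\tilde q_k,y_k)$ or $(\bar q_k,\bar y_k)$.
\end{prop}

\begin{proof}
If $M_k(q)=1$, then $c_k$ is a double zero, and (\ref{FE}) and (\ref{R}) give
$2q\,dM_k/dq=c_k^2R''(c_k)<0$. So as $|q|$ grows, $M_k$ takes the value $1$ at most
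once, and it decreases there.

As $q\to0$, formula (\ref{triple}) shows that $R\to\infty$ at the point of $J_k$
with $u=(m+1/2)t$. Hence $M_k\to\infty$. Further, $|c_k|\to\infty$ as $q\to0$ and
$|c_k|\to1$ as $|q|\to1$. At the first value of $q$ for which $|c_k|=5/2$, one
already has $M_k<1$ by Lemma~\ref{barrier}. Thus $q_k$ exists and
$|c_k(q_k)|>5/2$.

Let $q=q_k$ and $x=c_k(q_k)$. By (\ref{FE}),
$$\theta(x/q)=1,\qquad\theta(x/q^2)=1+x/q,\qquad\theta(x/q^3)=1+(x/q^2)(1+x/q).$$
Let $\hat x$ be $x/q^2$, $x/q$ or $x/q^3$ in case I, II or III respectively. Then
$\hat x\in J_{k+1}$, and $\hat x\theta(\hat x)>0$ because $|x|>5/2$. By (\ref{R}),
$M_{k+1}(q_k)>1$, so $|q_k|<|q_{k+1}|$.

Finally, for $|q|=e^{-t_0}$ one has
\begin{align*}
\theta(1/4,-8)&=(1-2+1)-2^{-3}+2^{-8}-\cdots<0,\\
\theta(-2^{-1/2},-2^{7/4})&=(1+2^{5/4}-4-2^{9/4}+4+2^{5/4}-1)
-2^{-7/4}+2^{-4}+\cdots<0,
\end{align*}
the sums in parentheses being $0$. Both points belong to the corresponding
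interval $J_1$. So $M_1>1$ there, and $|q_1|>e^{-t_0}$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{monotone}}

By Proposition~\ref{order}, all double zeros correspond to points of the set
$D:=\{0<t\le t_0,\ u\ge u_0\}$. In each of the three cases we define on $D$ a
function which does not depend on $k$:
\begin{equation}\label{E}
E(t,u):=t\log\frac{P^2}{h^2(1+\kappa^2)}
=(u+t/2)^2-\omega^2+t\log\frac{8\omega}{th^2(1+\kappa^2)}.
\end{equation}
For $t\le t_0$ one has $\lambda<e^{-28}$, $\lambda<10^{-11}t$ and
\begin{equation}\label{circle}
|S_\psi+iS-e^{i\psi}|\le\sum_{n\ge1}(2n+1)\lambda^n<4\lambda.
\end{equation}
At a double zero, $PS=h$ and (\ref{crit}) holds, so $E=-t\log(S^2+S_\psi^2)$.
Therefore
\begin{equation}\label{small}
|E|\le9\lambda t<10^{-10}t^2\quad\text{at every double zero.}
\end{equation}

\begin{lm}\label{Eincr}
On $D$ one has $E_u>0$ and $E_t>1/5$.
\end{lm}

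\begin{proof}
Put $\beta:=2\kappa/(1+\kappa^2)\in(0,1]$. By Lemma~\ref{hbounds},
$$E_u=2u+t-2t\ell_u-\beta(t-t^2\ell_{uu})/\omega\ge2u_0-1-2/\pi>0.$$
Next,
$$E_t=u+\frac t2+\log\frac{8\omega}t-1-2\ell-\log(1+\kappa^2)-2t\ell_t
-\frac{\beta}{\omega}\Big(\frac t2-t\ell_u-t^2\ell_{ut}\Big).$$
As $\log(1+\kappa^2)\le\kappa$, we get $E_t\ge A-B$, where
\begin{align*}
A&:=\log(8\omega/t)-1+(1-1/\omega)u+(1/2-1/\omega)t,\\
B&:=2\ell+2|t\ell_t|+(2|t\ell_u|+|t^2\ell_{ut}|)/\omega.
\end{align*}
If $h\le1$, then $B\le1+4/\pi<2.3$. If $h\ge1$, then
$B\le2\log(5/3)+1/2+2/\pi<2.3$. For $d=1$ one has $A>2.89-1+0.62$, and for $d=2$
one has $A>3.59-1+0.33-0.05$. So $A>2.5$ in all cases.
\end{proof}

Let $(t,u)$ correspond to a double zero. Since $E(0^+,u)=u^2-\omega^2$,
Lemma~\ref{Eincr} and (\ref{small}) give $u^2-\omega^2+t/5<10^{-10}t^2$. Hence
$u<\omega$, which is the upper bound in the theorem.

Let $(t^*,u^*)$ correspond to the next double zero of the same case, and suppose
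that $u^*\le u$. Then $(m+2d)t^*<u^*\le u<(m+d)t$. Using $mt<u<\omega$, we obtain
$$t-t^*>\frac{d\,t}{m+2d}>\frac{t^2}{\omega/d+2t_0}>\frac{t^2}6.$$
By Lemma~\ref{Eincr}, $E(t,u)-E(t^*,u^*)>t^2/30$. This contradicts (\ref{small}),
so $u^*>u$. \qed

\section{Proof of Theorem~\ref{asymp}}

Let $(t,u)$ correspond to $(\bar q_k,\bar y_k)$, so that $\omega=\pi/2$. Put
$\delta:=(\log m)/m$. From $mt<u<(m+2)t$ and $u_0<u<\omega$ we see that $t$ is of
exact order $1/m$. Then (\ref{E}) and (\ref{small}) give $u=\omega+O(\delta)$,
whence $mt=\omega+O(\delta)$. The first derivatives of $h$ are bounded on $D$, so
$$\kappa=1+O(\delta),\qquad h=h_0+O(\delta),\qquad
h_0:=h(0,\omega)=\frac{1-(-1)^ke^{-\pi/2}}{1+e^{-\pi}}.$$
By (\ref{crit}) and (\ref{circle}), $\psi=3\pi/4+O(\delta)$.

Substituting these estimates in (\ref{E}) and (\ref{small}) yields
$2\omega(u-\omega)+t\Lambda=O(\delta^2)$, where
$\Lambda:=\log(4me^{\omega}/h_0^2)$. Therefore
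$$u=\omega-\frac{\Lambda}{2m}+O(\delta^2),\qquad
t=\frac{u}{m+\psi/\omega}
=\frac{\omega}m-\frac{2\Lambda+3\pi}{4m^2}+O\Big(\frac{\delta^2}m\Big).$$
One has $8e^{\omega}/h_0^2=C_k$ and $m=2k-(1+(-1)^k)/2$, so
$\Lambda=\log(C_kk)+O(1/k)$. It remains to insert these values in
$\log|\bar y_k|=u$ and $|\bar q_k|=1-t+t^2/2+O(t^3)$. \qed

\section{Proof of Theorem~\ref{contour}}

\subsection{Proof of part (1)}

Let $x$ be a non-real zero. Then $|x|>1$, and $t<t_0$ by part (2) of
Theorem~\ref{known} and Proposition~\ref{order}. After conjugating $x$ if
necessary, we are in one of the cases of Notation~\ref{cases} with $u=a+ib$, $a>0$
and $0<b\le\omega$. We must show that $a+b<\omega$.

Fix a value of $m$ belonging to this case and write $\psi=\xi+i\eta$. Then
$\eta=\omega b/t$, so $e^{2\eta}\le\lambda^{-1/2}$ and
\begin{equation}\label{tail}
\sum_{n\ge1}(2n+1)e^{2n\eta}\lambda^{n(n+1)/2}<10^{-3}.
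\end{equation}
The quotients $\sinh((2n+1)\eta)/\sinh\eta$ and $\cosh((2n+1)\eta)/\cosh\eta$ are
at most $(2n+1)e^{2n\eta}$. Hence
\begin{equation}\label{ReIm}
\Big|\frac{\Re S}{\cosh\eta}-\sin\xi\Big|<10^{-3},\qquad
\Big|\frac{\Im S}{\sinh\eta}-\cos\xi\Big|<10^{-3}.
\end{equation}
By Lemma~\ref{poisson}, the equation $R=1$ means that
\begin{equation}\label{SQ}
S=\frac hP=\frac{\rho}2\sum_{\nu}\pm\exp\frac{\omega^2-(u+t\nu)^2}{2t},
\qquad\rho:=\sqrt{\frac t{2\omega}}<0.47,
\end{equation}
where $\nu=1/2,3/2,\ldots$.

Suppose that $a\ge\omega-b$. Then $\omega^2+b^2-a^2\le2\omega b$. So the
exponential in (\ref{SQ}) has modulus at most $e^{\eta}g_\nu$, where
$g_\nu:=e^{-\nu a-t\nu^2/2}$. Its argument is $-(a+t\nu)\eta/\omega$.

Assume first that $\eta\ge1$. Then (\ref{ReIm}) gives
$|S|>0.99\sinh\eta>0.42e^{\eta}$. Formula (\ref{PS}) with $\omega$ and $p$ replaced
by $0$ shows that $\sum g_\nu<\sqrt{\pi/(2t)}$. So (\ref{SQ}) gives
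$|S|<\frac14\sqrt d\,e^{\eta}<0.36e^{\eta}$, a contradiction.

Assume now that $\eta<1$. Then $a>\omega-t_0/\omega>2.7/d$. One has
$\sum e^{-\nu a}=1/(2\sinh(a/2))<1/a$ and
$t\nu e^{-t\nu^2/2}\le\sqrt{t/e}<0.27a$. Hence $\sum(a+t\nu)g_\nu<1.27$, and
(\ref{SQ}) implies
$$\frac{|\Re S|}{\cosh\eta}\le\frac{\rho}a<0.35,\qquad
\frac{|\Im S|}{\sinh\eta}\le
\frac{\rho}{\omega}\cdot\frac{\eta}{1-e^{-2\eta}}\cdot1.27<0.45.$$
By (\ref{ReIm}), $|\sin\xi|+|\cos\xi|<1$, which is impossible. \qed

\subsection{Proof of parts (2) and (3)}

Let $\Pi$ be the half-strip $a>0$, $0<b<\omega$. For $u\in\Pi$ and $0<t<t_0$ write
$$R=P\cdot\frac i2e^{-i\psi}\cdot(1-e^{2i\psi})\cdot\frac S{\sin\psi}\cdot\frac1h.$$
Here $|e^{2i\psi}|=e^{-2\eta}<1$, and $|S/\sin\psi-1|<10^{-3}$ by (\ref{tail}). We
take the principal logarithms of the third and fourth factors. By
Lemma~\ref{disk}, $h$ has a logarithm which vanishes at $a=+\infty$. This logarithm
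stays bounded as $t\to0$, uniformly for $a\ge\varepsilon>0$, because the limit of
$\theta$ has no zeros in the open unit disk. We thus obtain a branch of $\log R$
which is continuous in $(t,u)$ and satisfies
\begin{equation}\label{limit}
t\log R\longrightarrow f(u):=(u-i\omega)^2/2\qquad(t\to0)
\end{equation}
locally uniformly in $\Pi$. The imaginary parts converge uniformly on
$\Pi\cap\{\varepsilon\le a\le\omega\}$, since $\arg(1-e^{2i\psi})$ is bounded.

Let $u_1=a+i(\omega-a)$ with $0<a<\omega$, so that $f(u_1)=-ia^2$. Choose integers
$n(t)$ with $2\pi t\,n(t)\to-a^2$. By (\ref{limit}) and Hurwitz's theorem, the
equation $\log R=2\pi i\,n(t)$ has solutions tending to $u_1$. They are non-real
zeros of $\theta$. The corresponding limit points $x$ and their conjugates are
dense in $\partial K_\pm$, which proves part (2).

By Theorem~\ref{simple} and part (1), a non-real zero $x(q)$ is simple and stays
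bounded. So it continues analytically unless it reaches the real axis. There it
would meet its conjugate and form a double zero $c_k(q_k)$. This cannot happen
while $|q|$ increases, because for $|q|<|q_k|$ the two zeros close to $c_k(q_k)$
are real.

Along $x(q)$, or along its conjugate, $u$ stays in $\Pi$ and
$\log R\in2\pi i\mathbb Z$ is constant. By part (1), $|\Im f|=a(\omega-b)>a^2$
there. So (\ref{limit}) forces $a\to0$, that is, $|x(q)|\to1$. By part (5) of
Theorem~\ref{known} and Hurwitz's theorem, non-real zeros do not accumulate inside
$K_\pm$. (For $q\to-1$ there is a single zero near $1$, and it is therefore real.)
The unit circle meets $\partial K_+$ only at $1$ and $\partial K_-$ only at
$\pm i$. This gives the limits in part (3).

Finally, let $q>0$. At a simple zero of $\theta$, equations (\ref{FE}) and
(\ref{W}) give
\begin{equation}\label{motion}
2q\,\frac{d\log x}{dq}=-2-\frac{x\theta''}{\theta'}=-\frac{xW'}W.
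\end{equation}
In the formula $W=(1+x)\Theta\cdot N$, truncate the product (\ref{triple}) and the
series (\ref{N}) at the same index. This represents $W$ as a locally uniform limit
of polynomials in $s$ whose zeros lie between the poles of $N$, hence in
$(-\infty,-2)$. Each linear factor of such a polynomial has the form
$(x+r)(x+1/r)/x$ with $r>1$. As $\Im(x/(x+r))>0$ for $r>0$ and $\Im x>0$, we get
$\Im(xW'/W)\ge0$ in the upper half-plane. The function $xW'/W$ is not constant,
since $W$ has zeros, so the inequality is strict. By (\ref{motion}), $\arg x(q)$ is
strictly decreasing. \qed

\section{Proof of Theorem~\ref{complex}}\label{seccomplex}

The constant cannot be lowered, because $y_k\to-e^{\pi}$. To prove the bound, write
$q=e^{-t}$ and $x=-e^u$ with $t$ and $u$ complex, and put $\sigma:=\Re t$,
$a:=\Re u$. Set
$$\vartheta:=e^{-t/8+u/2}\Theta
=\sum_{j\in\mathbb Z}(-1)^je^{-t(j+1/2)^2/2+(j+1/2)u},$$
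$$F_0:=\sigma^{1/4}e^{-a^2/(2\sigma)}|\vartheta|,\qquad
F_1:=\sigma^{3/4}e^{-a^2/(2\sigma)}|\vartheta_u-(a/\sigma)\vartheta|.$$
In the variables $\tau:=it/(2\pi)$ and $z:=u/(2\pi i)$, the function $\vartheta$ is
Jacobi's odd theta function, up to a constant of modulus $1$. Its classical
transformation laws (see \cite[Chapter~I]{Mu}) imply that $F_0$ is invariant under
$z\mapsto-z$, $z\mapsto z+1$, $z\mapsto z+\tau$ and under
$$(\tau,z)\mapsto\Big(\frac{\alpha\tau+\beta}{\gamma\tau+\delta},
\frac z{\gamma\tau+\delta}\Big),\qquad
\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in SL_2(\mathbb Z).$$
These maps preserve the metric $|du|^2/\sigma$ of the $u$-plane. Away from the
zeros of $\vartheta$, the function $F_1$ is the length of the gradient of $F_0$ in
this metric. Hence $F_1$ is invariant too.

Suppose that $x$ is a multiple zero with $a\ge\pi$. By part (4) of
Theorem~\ref{known}, $\sigma<2$. The terms with $j\ge0$ sum to zero both in
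$\vartheta$ and in $\vartheta_u$. Thus, with $\nu=1/2,3/2,\ldots$, one has
$|\vartheta|\le\sum e^{-\pi\nu}<0.22$ and
$|\vartheta_u|\le\sum\nu e^{-\pi\nu}<0.12$. As $ae^{-a^2/(2\sigma)}$ decreases for
$a\ge\pi$, we obtain
\begin{equation}\label{upper}
F_0\le0.22\,\sigma^{1/4}e^{-\pi^2/(2\sigma)},\qquad
F_1\le(0.12+0.22\pi/\sigma)\,\sigma^{3/4}e^{-\pi^2/(2\sigma)}.
\end{equation}

Now move $\tau$ to the standard fundamental domain of $SL_2(\mathbb Z)$, and then
reduce $z$. Since $\Im\tau<1$, one has $\Im\tau/|\gamma\tau+\delta|^2\le1/\Im\tau$.
We therefore reach a point with the same values of $F_0$ and $F_1$ whose parameters
satisfy
$$\sqrt3\,\pi\le\sigma_*\le\Sigma:=4\pi^2/\sigma,\qquad0\le a_*\le\sigma_*/2.$$
At this point consider the series of $\vartheta_u+\vartheta/2$. Its term with $j=0$
has modulus $e^{-\sigma_*/8+a_*/2}$, and its term with $j=-1$ vanishes. Relative to
the term with $j=0$, all the others contribute at most
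$$\sum_{n\ge1}\big((n+1)e^{-\sigma_*n^2/2}+ne^{-\sigma_*n(n+1)/2}\big)<0.14.$$
Moreover,
$|\vartheta_u+\vartheta/2|\le|\vartheta_u-(a_*/\sigma_*)\vartheta|+|\vartheta|$ and
$a_*/2\ge a_*^2/(2\sigma_*)$. It follows that
$$0.86\le F_0\,\sigma_*^{-1/4}e^{\sigma_*/8}+F_1\,\sigma_*^{-3/4}e^{\sigma_*/8}.$$
The functions $r^{-1/4}e^{r/8}$ and $r^{-3/4}e^{r/8}$ are convex, and both are
larger at $r=\Sigma>19$ than at $r=\sqrt3\,\pi$. So we may replace $\sigma_*$ by
$\Sigma$. With (\ref{upper}) this gives
$$0.86\le\sqrt{\frac{\sigma}{2\pi}}\Big(0.33+0.12\,\frac{\sigma}{2\pi}\Big)<0.45,$$
a contradiction. \qed

\begin{thebibliography}{99}
\bibitem{AnBe} G.~E.~Andrews and B.~C.~Berndt, {\em Ramanujan's Lost Notebook,
Part II}, Springer, 2009.
\bibitem{GaKo} Y.~Gati and V.~P.~Kostov, Where not to find the spectrum of the
partial theta function, arXiv:2605.29903.
\bibitem{Ka} V.~Katsnelson, On summation of the Taylor series of the function
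$1/(1-z)$ by the theta summation method.
\bibitem{Ko1} V.~P.~Kostov, On the zeros of a partial theta function,
Bull. Sci. Math. 137 (2013).
\bibitem{Ko2} V.~P.~Kostov, On a partial theta function and its spectrum,
arXiv:1504.05798. Statement numbers refer to this version.
\bibitem{Ko3} V.~P.~Kostov, On the double zeros of a partial theta function,
arXiv:1504.05786.
\bibitem{Ko4} V.~P.~Kostov, On the multiple zeros of a partial theta function,
Funct. Anal. Appl. 50 (2016); arXiv:1602.08937.
\bibitem{Ko5} V.~P.~Kostov, On the zero set of the partial theta function,
arXiv:1807.01564.
\bibitem{Ko6} V.~P.~Kostov, No zeros of the partial theta function in the unit
disk, Annual of Sofia Univ., Fac. Math. Inform. 111 (2024).
\bibitem{Ko7} V.~P.~Kostov, On the location of the complex conjugate zeros of the
partial theta function, arXiv:2501.15866.
\bibitem{Ko8} V.~P.~Kostov, Some analytic properties of the partial theta function,
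arXiv:2604.05559.
\bibitem{Ko9} V.~P.~Kostov, Exclusion zones for the zeros of the partial theta
function, arXiv:2611.36097.
\bibitem{KoSh} V.~P.~Kostov and B.~Shapiro, Hardy--Petrovitch--Hutchinson's problem
and partial theta function, Duke Math. J. 162 (2013).
\bibitem{Le} B.~Ya.~Levin, {\em Distribution of Zeros of Entire Functions},
Amer. Math. Soc., 1980.
\bibitem{Mu} D.~Mumford, {\em Tata Lectures on Theta I}, Birkh\"auser, 1983.
\bibitem{Sh} B.~Shapiro, Complex spectrum of the partial theta function,
arXiv:2605.29991.
\bibitem{So} A.~D.~Sokal, The leading root of the partial theta function,
Adv. Math. 229 (2012); arXiv:1106.1003.
\end{thebibliography}

\end{document}
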